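\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pinf}{P^{(\infty)}}
\newcommand{\Ainf}{A^{(\infty)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title{Large gap asymptotics for Airy kernel determinants with discontinuities and any number of gaps}
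\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large gap asymptotics of the $m$-point generating function of the Airy point process for every choice of the weights $s_1,\dots,s_m\in\C$. Any number of the weights may vanish, and the multiplicative constant is explicit. For non-negative weights the relative error is $\bigO(r^{-3/2})$, which is optimal. This extends theorems of Charlier and Claeys, in which only $s_1$ could vanish. As a special case we find the constant in the probability of any number of large gaps, and we prove a conjecture of Blackstone, Charlier and Lenells without its arithmetic hypotheses.
\end{abstract}

\section{Introduction}

\paragraph{Airy kernel Fredholm determinants.}
The largest eigenvalues of many random matrix ensembles converge to the Airy point process, which is the determinantal process on $\R$ with kernel
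\[
K^{\Ai}(x,x')=\frac{\Ai(x)\Ai'(x')-\Ai'(x)\Ai(x')}{x-x'}.
\]
Let $N_A$ count its points in a set $A$. For $+\infty=x_0>x_1>\dots>x_m$ and $\vec s\in\C^m$, consider
\begin{equation}\label{defF}
F(\vec x;\vec s)=\mathbb E\prod_{j=1}^m s_j^{N_{(x_j,x_{j-1})}}=\det\Big(1-\sum_{j=1}^m(1-s_j)\chi_{(x_j,x_{j-1})}K^{\Ai}\Big).
\end{equation}
A weight in $(0,1)$ thins the process on an interval, and a zero weight forces a gap. Complex weights give the characteristic function of the counting numbers. We study $F(r\vec\tau;\vec s)$ as $r\to+\infty$, and we write $t=r^{3/2}$ throughout.

\paragraph{Large gap asymptotics.}
We use three results on a single interval as input. As $x\to-\infty$,
\begin{align}
F(x;0)&=2^{\frac1{24}}e^{\zeta'(-1)}|x|^{-\frac18}e^{-\frac{|x|^3}{12}}(1+o(1)),\label{TW}\\
F(x;e^{-2\pi i\beta})&=G(1+\beta)G(1-\beta)\,|4x|^{-\frac32\beta^2}e^{-\frac{4i\beta}3|x|^{3/2}}(1+o(1)),\qquad e^{-2\pi i\beta}\in(0,1),\ \beta\in i\R,\label{BB}
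\end{align}
where $G$ is the Barnes function. Formula \eqref{TW} comes from \cite{TW,DIK1,BBD}. Formula \eqref{BB} was conjectured in \cite{BCI} and proved in \cite{BB}. For the kernel $K^{\sin}(x,x')=\frac{\sin(x-x')}{\pi(x-x')}$ one has \cite{Kra,Ehr,DIKZ}, as $\ell\to\infty$,
\begin{equation}\label{sine}
\det(1-K^{\sin})_{(-\ell,\ell)}=C_{\sin}\,\ell^{-\frac14}e^{-\frac{\ell^2}2}(1+o(1)),\qquad C_{\sin}=2^{\frac1{12}}e^{3\zeta'(-1)}.
\end{equation}

Charlier and Claeys \cite{CC} treated every $m$, for $\tau_1<0$, $s_1\ge0$ and $s_2,\dots,s_m>0$, with relative error $\bigO(r^{-3/2}\log r)$. They left open the case where $s_j=0$ for some $j>1$. The later work on that case concerns weights in $\{0,1\}$. For one bounded gap together with a gap $(x_1,+\infty)$, Blackstone, Charlier and Lenells \cite{BCL1} found the asymptotics up to a constant factor, and Krasovsky and Maroudas \cite{KM} found them with the constant. For $g$ bounded gaps alone, the asymptotics up to a constant factor were conjectured in \cite{BCL2} under arithmetic hypotheses, and proved there for $g=1$. Such hypotheses also occur in the results on many gaps for other kernels \cite{DIZ,BCL3,XZZ}. To our knowledge, the constant for the Airy kernel was not known in any case with a bounded gap except that of \cite{KM}, and bounded gaps had not been combined with other weights.

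We cover all $\vec s\in\C^m$. The statement needs some notation.

\paragraph{Gaps and the density.}
Put $s_{m+1}=1$. Let $s(x)=s_j$ on $(\tau_j,\tau_{j-1})$ and $s(x)=1$ for $x<\tau_m$. After merging intervals, no two consecutive $s_j$ vanish. The set of indices with $s_j=0$ is kept fixed. The bounded intervals on which $s$ vanishes are denoted by
\[
\Gamma_k=(e_{2k},e_{2k-1}),\qquad k=1,\dots,g,\qquad e_1>\dots>e_{2g}.
\]
Given a further point $e_0>e_1$, let $y(z)=\prod_{j=0}^{2g}(z-e_j)^{1/2}$ with principal branches. Let $q$ be the monic polynomial of degree $g+1$ such that
\begin{equation}\label{defq}
\frac{q(z)}{y(z)}=z^{1/2}+\bigO(z^{-3/2})\quad(z\to\infty),\qquad\int_{\Gamma_k}\frac{q}{y}\,dx=0\quad(k=1,\dots,g).
\end{equation}
The point $e_0$ is chosen as follows.
\begin{itemize}
\item If $s_1=0$, we set $\mathsf h=1$ and $e_0=\tau_1$. We call $\vec\tau$ \emph{regular} if $q(e_0)<0$.
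\item If $s_1\ne0$, we set $\mathsf h=0$. We call $\vec\tau$ \emph{regular} if $q(e_0)=0$ for some $e_0>\tau_1$. This $e_0$ is unique.
\end{itemize}
Every $\vec\tau$ with $\tau_1<0$ is regular, by Lemma \ref{lem:reg}. We call $e_0$ a soft edge if $\mathsf h=0$. In all other cases $e_j$ is a hard edge. The \emph{bands} are the components of $\cI=(-\infty,e_0]\setminus\bigcup_k\Gamma_k$. We define
\begin{equation}\label{defphi}
\phi(z)=\int_{e_0}^z\frac qy\,dz=\frac23z^{3/2}+\frac{\cE_0}{z^{1/2}}+\frac{\cE}{z^{3/2}}+\bigO(z^{-5/2}),\qquad \rho=\frac1\pi\Big|\frac qy\Big|\,1_{\cI},\qquad\mu_a=\int_a^\infty\rho\,dx .
\end{equation}
At a hard edge, set $\kappa_j=\lim_{z\to e_j}|z-e_j|^{1/2}|\phi'(z)|$ and $\chi_j=\frac18$. At a soft edge, set $\kappa_0=\lim_{z\to e_0}|z-e_0|^{-1/2}|\phi'(z)|$ and $\chi_0=\frac1{24}$.

\paragraph{Jumps and the covariance.}
Let $\cJ$ be the set of \emph{jumps}, that is, of points $\tau_j$ with $s_js_{j+1}\neq0$. Let $a_k$ be the midpoint of $\Gamma_k$, and let $\cP=\cJ\cup\{a_1,\dots,a_g\}$. We parametrize the non-zero weights by $\vec\beta\in\C^{\cP}$:
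\begin{equation}\label{defbeta}
s(x)=\exp\Big(-2\pi i\sum_{a\in\cP}\beta_a1_{x>a}\Big)\qquad\text{wherever }s(x)\neq0 .
\end{equation}
One can always take $|\Re\beta_a|\le\frac12$. Non-negative weights correspond to $\vec\beta\in(i\R)^{\cP}$.

Let $\omega_k=p_k/y$, where $p_k$ is the polynomial of degree less than $g$ with $2\int_{\Gamma_l}\omega_k\,dx=\delta_{kl}$. For $b\in\cP$ put
\begin{align}
\Sigma(a_k,b)&=\frac1{\pi i}\int_{\cI\cap(b,\infty)}\omega_{k,+}\,dx,\label{Sigmak}\\
d_b(z)&=\frac{y(z)}{2\pi i}\int_{\cI\cap(b,\infty)}\frac{dx}{y_+(x)(x-z)}-y(z)\sum_{k=1}^g\Sigma(a_k,b)\int_{\Gamma_k}\frac{dx}{y(x)(x-z)}.\label{defd}
\end{align}
For $a\in\cJ$ and $b\ne a$ put
\begin{equation}\label{SigmaJ}
\Sigma(a,b)=-\frac1\pi\Im d_{b,+}(a),\qquad\Sigma(a,a)=\lim_{z\to a,\ \Im z>0}\Big(\frac{\log|z-a|}{2\pi^2}-\frac1\pi\Im d_a(z)\Big).
\end{equation}
The matrix $\Sigma$ is real and symmetric. The matrix $B_{kl}=2\pi i\,\Sigma(a_k,a_l)$ is the period matrix of the hyperelliptic curve of $y$, with $A$-cycles around the gaps. The associated theta function is
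\[
\theta(v)=\sum_{n\in\Z^g}e^{\pi i\,n\cdot Bn+2\pi i\,n\cdot v},
\]
with $\theta=1$ if $g=0$. It is positive on $\R^g$, by Poisson summation. Finally, let $\Omega_k=\mu_{a_k}$ and
\begin{align}
Z&=\frac{C_{\sin}^{\,g}\big(2^{-\frac1{12}}e^{\zeta'(-1)}\big)^{\mathsf h}}{\theta(0)}\;r^{-\frac{3g+\mathsf h}8}\,e^{-\cE r^3}\prod_{0\le j<l\le2g}(e_j-e_l)^{\frac{(-1)^{j+l}}8}\prod_{j=0}^{2g}\kappa_j^{-\chi_j},\label{defZ}\\
E(\vec\beta)&=\exp\Big(-2\pi it\sum_{a\in\cP}\beta_a\mu_a-2\pi^2\sum_{a,b\in\cP}\Sigma(a,b)\beta_a\beta_b\Big)\prod_{a\in\cJ}\frac{G(1+\beta_a)G(1-\beta_a)}{(2\pi t\rho(a))^{\beta_a^2}},\label{defE}\\
v_k(\vec\beta)&=t\Omega_k-2\pi i\sum_{b\in\cP}\Sigma(a_k,b)\beta_b,\qquad k=1,\dots,g.\label{defv}
\end{align}

\paragraph{Main results.}
Let $\mathfrak b=\max_{a\in\cJ}|\Re\beta_a|$, with $\mathfrak b=0$ if $\cJ$ is empty.

\begin{theorem}\label{thm1}
Let $\vec\tau$ be regular, for instance $0>\tau_1>\dots>\tau_m$, and let $\mathfrak b<\frac12$. As $r\to+\infty$,
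\begin{equation}\label{main}
F(r\vec\tau;\vec s)=Z\,E(\vec\beta)\Big(\theta\big(v(\vec\beta)\big)+\bigO\big(r^{-\frac32(1-2\mathfrak b)}\big)\Big),
\end{equation}
uniformly for $\vec\tau$ in compact sets of regular vectors and $\vec\beta$ in compact subsets of $\{\mathfrak b<\frac12\}$. In particular, for every $\vec s\in[0,\infty)^m$,
\[
F(r\vec\tau;\vec s)=Z\,E(\vec\beta)\,\theta\big(v(\vec\beta)\big)\big(1+\bigO(r^{-3/2})\big).
\]
\end{theorem}

The only weights not covered are those for which some ratio $s_j/s_{j+1}$ is negative. For these, several terms have the same size, as in the Basor--Tracy formula for Toeplitz determinants \cite{DIK2}.

\begin{theorem}\label{thm2}
Uniformly for $\vec\tau$ in compact sets of regular vectors and $\vec\beta$ in compact subsets of $\{\mathfrak b\le\frac12\}$,
\begin{equation}\label{main2}
F(r\vec\tau;\vec s)=Z\Big(\sum_{\vec n\in\{-1,0,1\}^{\cJ}}E(\vec\beta+\vec n)\,\theta\big(v(\vec\beta+\vec n)\big)+o\big(|E(\vec\beta)|\big)\Big)\qquad\text{as }r\to+\infty.
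\end{equation}
\end{theorem}

\begin{remark}
If $g=0$, then $\pi\rho(x)=(\frac{e_0}2-x)/\sqrt{e_0-x}$, with $e_0=0$ when $s_1\ne0$. Moreover
\begin{equation}\label{genus0}
\Sigma(a,b)=\frac1{2\pi^2}\log\frac{(\sqrt{e_0-a}+\sqrt{e_0-b})^2}{|a-b|},\qquad\Sigma(a,a)=\frac{\log4(e_0-a)}{2\pi^2}.
\end{equation}
We recover both theorems of \cite{CC}, with the logarithm removed from the error.

The rate $r^{-3/2}$ cannot be improved. Indeed, for $m=1$ and $0<s<1$ one has $\partial_x^2\log F=-U(x)^2$, where $U$ solves Painlev\'e II \cite{TW}, and $U(x)=|x|^{-1/4}(c\sin(\frac23|x|^{3/2}+c'\log|x|+c'')+o(1))$ with $c\neq0$ \cite{DZ}. Hence the second differences of $\log F$ with step $|x|^{-1/2}$ oscillate with amplitude of order $|x|^{-3/2}$, whereas those of $\log E$ do not.
\end{remark}

\begin{remark}
For weights in $\{0,1\}$ we obtain the probability of any number of large gaps:
\begin{equation}\label{gaps}
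F(r\vec\tau;\vec s)=Z\,\theta(t\Omega)\big(1+\bigO(r^{-3/2})\big).
\end{equation}
For $g=\mathsf h=1$ this is the formula of \cite{KM}, with a rate of convergence. For $\mathsf h=0$, \eqref{gaps} and Lemma \ref{lem:reg} prove \cite[Conjecture 1.1]{BCL2} for all $g$ and identify the constant left undetermined there. The coefficient $c$ of that paper is $-\cE$, and its homology basis differs from ours by an element of $GL_g(\Z)$, which does not affect the theta term. The Diophantine and rational independence assumptions of the conjecture are not needed. In particular the power of $r$ does not change at resonances, contrary to what was expected in \cite[Remark 1]{BCL2}.
\end{remark}

\begin{remark}
Take $\cJ=\emptyset$ and integrate \eqref{main} against $e^{2\pi i\,n\cdot\vec\beta}$ over $\vec\beta\in[0,1]^g$. We find that, conditionally on the gaps being empty, the vector $(N_{(ra_k,+\infty)})_{k=1}^g$ takes the value $n\in\Z^g$ with probability
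\[
\frac{e^{-\frac12(n-t\Omega)\cdot\Sigma^{-1}(n-t\Omega)}}{\sum_{n'\in\Z^g}e^{-\frac12(n'-t\Omega)\cdot\Sigma^{-1}(n'-t\Omega)}}+\bigO(r^{-3/2}).
\]
Such discrete Gaussian laws are known for multi-cut matrix models \cite{BG}. The Hankel determinant asymptotics of \cite{CFWW} have a structure similar to \eqref{main}.
\end{remark}

\begin{remark}
We obtain no rate in Theorem \ref{thm2}. We also do not treat the transitions in which two of the $\tau_j$ merge, or a weight tends to zero, as $r$ grows.
\end{remark}

\paragraph{Outline.}
Section \ref{sec:id} expresses the derivatives of $\log F$ through a Riemann--Hilbert (RH) problem. Section \ref{sec:RH} analyzes this problem along the lines of \cite{DIZ,CC,BCL2}.

Section \ref{sec:gap} proves \eqref{gaps}. The key point is that the oscillating terms, which earlier works had to average, add up to the derivative of a small quantity. This step is in the spirit of the differential forms for tau functions in \cite{Ber,ILP}, and the contribution of the global parametrix is the tau function of \cite{KK}. The idea of fixing the constant by shrinking the gaps is due to Fahs and Krasovsky \cite{FK}; see also \cite{KM}.

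Section \ref{sec:beta} integrates in $\vec\beta$, as was done for $g=0$ in \cite{CC}, and completes the proofs.

\section{Differential identities for $F$}\label{sec:id}

We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$ and $M=(I+i\sigma_1)/\sqrt2$. The model solutions $\Phi_{\Ai}$, $\Phi_{\rm Be}$ and $\Phi_\beta$ are recalled in Appendix \ref{app}.

Let $\Psi_0(z)$ equal $r^{\sigma_3/4}\Phi_{\Ai}(rz)$ for $|\arg z|<\frac{2\pi}3$, continued analytically to both half-planes. Its jump on $\R$ is $I+\sigma_+$, and
\[
K(x,x'):=rK^{\Ai}(rx,rx')=\frac{(\Psi_0(x')^{-1}\Psi_0(x))_{21}}{2\pi i(x-x')},\qquad F=\det(1-(1-s)K).
\]
We use the theory of integrable operators \cite{IIKS,DIZ}; see \cite{CD} and \cite[Section 2]{CC} for this kernel. If $F\neq0$, which is the case for non-negative weights, the following problem has a unique solution, and $\det\Psi=1$.

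\subsubsection*{RH problem for $\Psi$}
\begin{itemize}
\item[(a)] $\Psi$ is analytic in $\C\setminus\R$.
\item[(b)] $\Psi_+(x)=\Psi_-(x)(I+s(x)\sigma_+)$ for $x\in\R\setminus\{\tau_1,\dots,\tau_m\}$.
\item[(c)] $\Psi(z)\Psi_0(z)^{-1}=I+Y_1/z+\bigO(z^{-2})$ as $z\to\infty$, and this expansion may be differentiated.
\item[(d)] $\Psi(z)=\bigO(\log(z-\tau_j))$ as $z\to\tau_j$.
\end{itemize}
Moreover, the operator $L=K(1-(1-s)K)^{-1}$ has the kernel
\begin{equation}\label{L}
L(x,x')=\frac{(\Psi(x')^{-1}\Psi(x))_{21}}{2\pi i(x-x')},
\end{equation}
which involves only the entire first column of $\Psi$. If $\tilde F$ corresponds to another weight function $\tilde s$, then
\begin{equation}\label{ratio}
\tilde F/F=\det(1-(s-\tilde s)L).
\end{equation}

Put $A=\Psi'\Psi^{-1}$ and $W=(\Psi^{-1}\Psi')_{11}$. The function $A$ is meromorphic, with poles only at the $\tau_j$. Near $\tau_j$, in the upper half-plane, $\Psi$ is an analytic matrix times $I+\frac{s_{j+1}-s_j}{2\pi i}\sigma_+\log(z-\tau_j)$. Hence the residue of $\frac12\Tr A^2$ at $\tau_j$ is $(s_{j+1}-s_j)L(\tau_j,\tau_j)$. Also, (b) gives $W_+-W_-=-2\pi i\,s(x)L(x,x)$. Therefore \eqref{ratio} yields
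\begin{align}
\partial_{\tau_j}\log F&=\Res_{z=\tau_j}\tfrac12\Tr A(z)^2,\label{idtau}\\
\partial_{\beta_a}\log F&=\int_a^\infty(W_+-W_-)\,dx .\label{idbeta}
\end{align}
None of $L$, $W$, $\Tr A^2$ changes if $\Psi$ is multiplied on the left by a constant matrix.

\section{Asymptotic analysis of the RH problem for $\Psi$}\label{sec:RH}

\subsection{The $g$-function and opening of lenses}

A polynomial whose integrals against $1/y$ vanish on all gaps has a zero in each gap. This shows that $q$ and the $p_k$ exist and are unique. By \eqref{defq}, $\phi_++\phi_-=0$ on $\cI$, which explains why there is no constant term in \eqref{defphi}.

\begin{lemma}\label{lem:reg}
The set of regular $\vec\tau$ is open, connected and invariant under dilations, and it contains $\{\tau_1<0\}$. A soft edge $e_0$ is unique, depends analytically on the gaps, and is positive if $g\geq1$. For regular $\vec\tau$, the polynomial $q$ has one zero in each gap and one zero in $[e_0,\infty)$.
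\end{lemma}

\begin{proof}
Regard $e_0$ as a free parameter. Let $p$ and $\tilde q$ be the monic polynomials of degree $g$ for which $p/y$ and $(z-e_0)\tilde q/y$ have zero integral over each gap. Each has one zero in every gap, so both are positive at $e_0$. If $\tilde z_k$ are the zeros of $\tilde q$, then
\[
\frac{(z-e_0)\tilde q}{y}=z^{1/2}+c\,z^{-1/2}+\bigO(z^{-3/2}),\qquad c=-\frac{e_0}2+\sum_k(a_k-\tilde z_k).
\]
Thus $q=(z-e_0)\tilde q-cp$ and $q(e_0)=-cp(e_0)$.

The $e_0$-derivative of $(z-e_0)\tilde q/y$ equals $(-\frac12\tilde q+(z-e_0)\partial_{e_0}\tilde q)/y$ and has zero gap integrals. It is therefore $(\partial_{e_0}c)\,p/y$. Evaluating the numerators at $e_0$ gives $\partial_{e_0}c=-\tilde q(e_0)/2p(e_0)<0$. Also $c\to-\infty$ as $e_0\to\infty$. So a soft edge is unique and analytic in the gaps. Regularity means that $c>0$ at $e_0=\tau_1$ if $\mathsf h=1$, and that $c>0$ for some $e_0>\tau_1$ if $\mathsf h=0$. This condition is open and invariant under dilations. It is preserved when all points are translated to the left, since this increases $c$. The claim on the zeros of $q$ follows from $q(e_0)\le0$.

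Now let $e_0\le0$ and $\cI\neq(-\infty,0]$. Since $\Re z^{3/2}$ is superharmonic, $f=\Re(\phi-\frac23z^{3/2})$ is subharmonic off $\cI$. It vanishes on $\cI$ and at infinity, but not identically, so $f<0$ off $\cI$.

If $e_0<0$, then $\phi=f<0$ on $(e_0,0)$. Hence the last zero of $q$ lies to the right of $e_0$, and $q(e_0)<0$. If $e_0=0$, then $f=\Re\sum_{n\ge0}f_nz^{n+1/2}$ near $0$ with real $f_n$. Such a function has constant sign only if $f_0\ne0$, so $f_0<0$ and again $q(e_0)<0$. In both cases $c>0$. This proves that the convex set $\{\tau_1<0\}$ is regular and that $e_0>0$ for $\mathsf h=0$, $g\ge1$. Connectedness follows by translating to the left.
\end{proof}

From now on $\vec\tau$ is regular. By the lemma,
\begin{equation}\label{phijump}
\phi_\pm'=\pm i\pi\rho\quad\text{on }\cI,\qquad\phi_+-\phi_-=-2\pi i\Omega_k\quad\text{on }\Gamma_k,
\end{equation}
and $\rho>0$ inside the bands. Hence $\Re\phi<0$ just above and below the bands. If $\mathsf h=0$, then $\phi>0$ on $(e_0,\infty)$.

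We open a lens around each component of $\cI\setminus\cJ$, with $\Re\phi<0$ on its boundary away from the endpoints. The boundary of the unbounded lens ends along the rays $\arg z=\pm\frac{2\pi}3$. We set $S=\Psi(I\mp s^{-1}\sigma_-)$ in the upper and lower halves of the lenses, and $S=\Psi$ elsewhere. With contours oriented from left to right, the jumps of $S$ are
\begin{equation}\label{Sjump}
\begin{pmatrix}0&s\\-s^{-1}&0\end{pmatrix}\ \text{on }\cI,\qquad I+s^{-1}\sigma_-\ \text{on the lens boundaries},\qquad I+s_1\sigma_+\ \text{on }(e_0,\infty).
\end{equation}
There is no jump on the gaps, and $S=(I+\bigO(z^{-1}))z^{-\sigma_3/4}Me^{-\frac23tz^{3/2}\sigma_3}$ at infinity.

\subsection{Global parametrix}

By \eqref{Sigmak} and \eqref{defd}, $d_b$ is $\bigO(z^{-1/2})$ at infinity, is bounded at the edges, and satisfies $d_b(\bar z)=\overline{d_b(z)}$ and
\[
d_{b,+}+d_{b,-}=1_{x>b}\quad\text{on }\cI,\qquad d_{b,+}-d_{b,-}=-2\pi i\,\Sigma(a_k,b)\quad\text{on }\Gamma_k.
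\]
For $b\in\cJ$, the function $d_b+\frac1{2\pi i}\log(z-b)$ continues analytically from the upper half-plane to a neighborhood of $b$.

The harmonic function $\Im d_b$ vanishes on $(e_0,\infty)$ and is constant on each gap. Its normal derivative vanishes on the bands away from $b$. Its flux through a gap, or at a jump, equals the increment of $\Re d_b$ there, which is $\frac12$ at $b$ and $0$ elsewhere. Green's identity in the upper half-plane therefore shows that $\Sigma(a,b)=\Sigma(b,a)$.

Let $D=\exp(-2\pi i\sum_b\beta_bd_b)$, so that $D_+D_-=s$ on $\cI$. Let $v=v(\vec\beta)$.

\subsubsection*{RH problem for $N$}
\begin{itemize}
\item[(a)] $N$ is analytic in $\C\setminus(-\infty,e_0]$, and $\det N=1$.
\item[(b)] $N_+=N_-\,i\sigma_2$ on $\cI$, and $N_+=N_-e^{-2\pi iv_k\sigma_3}$ on $\Gamma_k$.
\item[(c)] $N=\bigO(z^{1/4})$ at infinity, and $N=\bigO((z-e_j)^{-1/4})$ at $e_j$.
\end{itemize}
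A solution is unique up to a constant left factor. Put $u(z)=\int_{e_0}^z(\omega_1,\dots,\omega_g)\,dz$. Then $u_++u_-\in\Z^g$ on $\cI$, and $u_{k,+}-u_{k,-}=-B_{kl}$ on $\Gamma_l$. For a real point $z_0>e_0$ let
\[
u^\pm=u(z)\pm u(z_0),\qquad\gamma(z)=\prod_{j=0}^{2g}(z-e_j)^{(-1)^j/4},\qquad\gamma_0=\frac{\gamma(z)}{\gamma(z_0)}.
\]
If $\theta(v)\ne0$, the problem is solvable and
\begin{equation}\label{N}
N(z_0)^{-1}N(z)=\frac{\theta(0)}{\theta(v)}\begin{pmatrix}
\frac{\gamma_0+\gamma_0^{-1}}2\frac{\theta(u^--v)}{\theta(u^-)}&\frac{\gamma_0-\gamma_0^{-1}}{2i}\frac{\theta(u^++v)}{\theta(u^+)}\\[2mm]
-\frac{\gamma_0-\gamma_0^{-1}}{2i}\frac{\theta(u^+-v)}{\theta(u^+)}&\frac{\gamma_0+\gamma_0^{-1}}2\frac{\theta(u^-+v)}{\theta(u^-)}
\end{pmatrix}.
\end{equation}
This is the standard multi-cut parametrix of \cite{DIZ,DKMVZ}, transported by the M\"obius map that sends $z_0$ to infinity. It rests on the fact that $\theta(u^-)$ has no zeros, while the zeros of $\theta(u^+)$ are the $g$ points, one in each gap, where $\gamma_0=1$. We normalize $N(e_0+1)=I$.

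Let $\cA=N^{-1}N'$. As $z\to z_0$, the trace of the left side of \eqref{N} is $2+\frac12(z-z_0)^2\Tr\cA(z_0)^2+\cdots$. We expand the $(1,1)$ entry of \eqref{N} to first order and the trace to second order. Writing subscripts on $\theta$ for partial derivatives, we get
\begin{equation}\label{calA}
\cA_{11}=-\sum_k\frac{\theta_k(v)}{\theta(v)}\,\omega_k,\qquad\frac12\Tr\cA^2=\Big(\frac{\gamma'}\gamma\Big)^2+\sum_{k,l}\Big(\frac{\theta_{kl}(v)}{\theta(v)}-\frac{\theta_{kl}(0)}{\theta(0)}\Big)\omega_k\omega_l .
\end{equation}
These identities hold on $(e_0,\infty)$, and so everywhere.

The global parametrix is
\[
\Pinf=N\,e^{-t\phi\sigma_3}D^{-\sigma_3}.
\]
By \eqref{defv} and \eqref{phijump}, it has the same jump as $S$ on $\cI$ and no other jump. The function $\Pinf e^{\frac23tz^{3/2}\sigma_3}M^{-1}z^{\sigma_3/4}$ is single-valued and $\bigO(z^{1/2})$ near infinity. It is therefore analytic there, and we call its limit $C_\infty$.

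\subsection{Local parametrices}

We take disjoint disks around the edges and the jumps. Inside each disk, the lens boundaries are chosen as preimages of the model contours. The local parametrix has the form
\begin{equation}\label{local}
P=\hat E(z)\,\Phi(\xi(z))\,s_*^{-\sigma_3/2},\qquad\hat E=\Pinf s_*^{\sigma_3/2}\,\Phi^o(\xi(z))^{-1},
\end{equation}
where $\Phi$ is a model solution and $\Phi^o$ is its leading term at infinity. In each case below, $\hat E$ has no jump and a removable singularity, and $P$ has the jumps \eqref{Sjump}. We write $J=P(\Pinf)^{-1}$.

\subsubsection{Local parametrices around the edges}
Let $s_*$ be the value of $s$ on the band next to $e_j$. Put
\[
\phi_j=\phi-\phi_\pm(e_j)\quad(\pm\Im z>0),\qquad N_j=\Pinf s_*^{\sigma_3/2}e^{t\phi_j\sigma_3}.
\]
For even $j$, take $\Phi_{\rm Be}$ with $2\xi^{1/2}=-t\phi_j$ at a hard edge, and $\Phi_{\Ai}$ with $\frac23\xi^{3/2}=t\phi_j$ at a soft edge. Odd $j$ is reduced to even $j$ by the reflection $X(z)\mapsto\sigma_3X(-z)\sigma_3$, which preserves the form of the jumps. On the boundary circle, \eqref{Aias} and \eqref{Beas} give
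\begin{equation}\label{match}
J=N_j\Big(I+\frac{\Delta_j}t+\bigO\big((t\phi_j)^{-2}\big)\Big)N_j^{-1},\qquad\Delta_j=\frac{\alpha_j\sigma_3+(-1)^ji\alpha_j'\sigma_1}{\phi_j}.
\end{equation}
If $\nu_j$ is the order of vanishing of $\phi_j$ at $e_j$, then
\begin{equation}\label{alphas}
(\alpha_j,\alpha_j',\nu_j)=(\tfrac18,\tfrac14,\tfrac12)\ \text{ at a hard edge},\qquad(\alpha_j,\alpha_j',\nu_j)=(\tfrac1{72},\tfrac1{12},\tfrac32)\ \text{ at a soft edge}.
\end{equation}
In both cases $2\alpha_j\nu_j-\alpha_j'=-\chi_j$.

\subsubsection{Local parametrices around the jumps}
At $a\in\cJ$, take $\Phi=\Phi_{\beta_a}$ and $s_*=s(a-)e^{-\pi i\beta_a}$. Let $\xi$ be the analytic continuation of $-it(\phi-\phi_+(a))$ from the upper half-plane, so that $\xi'(a)=\pi t\rho(a)$. With $N$ also continued from the upper half-plane,
\begin{equation}\label{Ehat}
\hat E=N\Lambda^{\sigma_3},\qquad\Lambda=t^{\beta_a}e^{-t\phi_+(a)}\Lambda_0(z;\vec\beta).
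\end{equation}
Here $\Lambda_0$ is analytic in $z$ and $\vec\beta$, has no zeros, and does not depend on $t$. On the boundary circle, \eqref{HGas} gives
\begin{equation}\label{matchHG}
J=I+\xi^{-1}\hat EU_1(\beta_a)\hat E^{-1}+\bigO(t^{2|\Re\beta_a|-2}).
\end{equation}

\subsection{Small norm problem}\label{sec:small}

Define $R=C_\infty S(\Pinf)^{-1}$ outside the disks and $R=C_\infty SP^{-1}$ inside them. Then $R\to I$ at infinity, $R$ is analytic in the disks and across $\cI$, and $R_{\rm out}=R_{\rm in}J$ on the circles. The other jumps of $R$ are
\begin{equation}\label{Rjump}
I+s^{-1}D^2e^{2t\phi}N\sigma_-N^{-1}\ \text{ on the lens boundaries},\qquad I+s_1D^{-2}e^{-2t\phi}N\sigma_+N^{-1}\ \text{ on }(e_0,\infty).
\end{equation}
Let $\vec\tau$ and $\vec\beta$ range over compact sets, let $|\theta(v)|\ge c_0>0$, and put
\[
\eta=t^{2\mathfrak b-1}.
\]
Then $v$ stays in a compact set modulo $\Z^g$, so $N=\bigO((1+|z|)^{1/4})$ away from the edges. Thus $J=I+\bigO(\eta)$, and the jumps \eqref{Rjump} are exponentially close to $I$. By small norm theory \cite{DKMVZ}, if $\eta$ is smaller than a suitable constant, then
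\begin{equation}\label{Rest}
R=I+\bigO(\eta),\qquad R'=\bigO\big(\eta\,(1+|z|)^{-2}\big).
\end{equation}
These bounds hold up to the contours, because the jumps are analytic.

\subsection{Narrow gaps}\label{sec:narrow}

In this subsection $s$ takes values in $\{0,1\}$, $\cJ=\emptyset$ and $D=1$. We need estimates that remain uniform as the gaps shrink. Fix $0>c_1>\dots>c_g$, and if $\mathsf h=1$ fix $e_0\in(c_1,0)$. Let $\Gamma_k=(c_k-\eps,c_k+\eps)$. Let $\rho_0$ be the density without these gaps, and put $\lambda_k=\pi\rho_0(c_k)$. The disk around $e_j$ gets the radius $\varrho_j=\eps/4$ for $j\geq1$, and a small fixed radius $\varrho_0$ for $j=0$.

\begin{lemma}\label{lem:narrow}
There is $\eps_0>0$ such that the following hold for $\eps\le\eps_0$, uniformly in $v\in\R^g$.
\begin{itemize}
\item[(a)] The point $e_0$ and the polynomials $q,p_k$ are analytic in $\eps^2$, also at $\eps=0$. For $z$ near $c_k$ with $|z-c_k|\ge\eps/4$ and $\pm\Im z>0$,
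\begin{equation}\label{phinarrow}
\phi'(z)=\pm i\lambda_k\frac{z-c_k}{\sqrt{(z-c_k)^2-\eps^2}}\big(1+\bigO(z-c_k)\big).
\end{equation}
The last factor is analytic in $\eps$ and $(z-c_k)/\eps$.
\item[(b)] $N(z)=\bigO((1+|z|)^{1/4})$ if $|z-e_j|\ge\varrho_j/2$ for all $j$.
\item[(c)] $\theta(v)/\theta(0)=1+\bigO(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After the substitution $x=c_k+\eps\cos\vartheta$, the integral of $f/y$ over $\Gamma_k$ is even and analytic in $\eps$ for every polynomial $f$. At $\eps=0$ it is a non-zero multiple of $f(c_k)$. So the linear systems for $q$ and $p_k$ are non-degenerate at $\eps=0$, where
\[
q=(z-\tfrac{e_0}2)\prod_k(z-c_k),\qquad\omega_k=\frac{{\rm const}}{(z-c_k)\sqrt{z-e_0}}.
\]
If $\mathsf h=0$, the equation $q(e_0)=0$ has the simple root $e_0=0$ at $\eps=0$, and the implicit function theorem applies. The zero of $q$ in $\Gamma_k$ is $c_k+\bigO(\eps^2)$, which gives \eqref{phinarrow}.

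(b) Let $N^{(0)}=(z-e_0)^{-\sigma_3/4}M$. Write $(i\sigma_2)^{-1}e^{-2\pi iv_k\sigma_3}=iH_k$. Then $H_k$ is Hermitian and traceless, and $H_k^2=I$. In a fixed disk around $c_k$, continue $N^{(0)}$ from the upper half-plane and form
\[
N^{(0)}(z)\Big(\frac{z-c_k-\eps}{z-c_k+\eps}\Big)^{H_k/4},
\]
multiplied on the right by $(i\sigma_2)^{-1}$ when $\Im z<0$. This function has the jumps and the edge behavior of $N$. It is bounded for $|z-e_j|\geq\eps/8$, and it equals $(I+\bigO(\eps))N^{(0)}$ on the boundary of the disk. By small norm theory, $N$ is a bounded constant matrix times $I+\bigO(\eps)$ times this function in the disk, and similarly with $N^{(0)}$ outside the disks.

(c) The $(1,1)$ entry of $(N^{(0)})^{-1}(N^{(0)})'$ is zero. So the proof of (b) gives $\cA_{11}=\bigO(\eps)$ near $e_0+1$. The limits of the $\omega_k$ are linearly independent, and \eqref{calA} shows that $\theta_k/\theta=\bigO(\eps)$ on $\R^g$.
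\end{proof}

The estimates below hold in two settings.
\begin{itemize}
\item[(I)] The configuration moves with bounded speed in a compact regular set, and $\delta$ is the derivative along the path. Here $\eps$ denotes a small constant and all $\varrho_j$ equal $\eps/4$.
\item[(II)] The gaps are narrow as above, and $\delta=\eps\partial_\eps$.
\end{itemize}
In both, $t$ is fixed when we differentiate, and $T=t\eps$ is large. Near $e_j$ we write $\nabla=\delta+\delta e_j\,\partial_z$ for the derivative at fixed $z-e_j$. For $\varrho_j/2\le|z-e_j|\le3\varrho_j$ we have
\begin{equation}\label{sizes}
N_j=\bigO(1),\qquad\phi'=\bigO(1),\qquad|\phi_j|\asymp\varrho_j,\qquad\nabla\phi_j/\phi_j=\bigO(1),\qquad\delta e_j=\bigO(\varrho_j).
\end{equation}
In setting (II) this follows from Lemma \ref{lem:narrow}. By \eqref{phinarrow}, the lens boundaries can be chosen so that $\Re\phi\le-c\min_j|z-e_j|$ on them outside the disks, with $c>0$ independent of $\eps$.

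Let $J_R$ be the jump matrix of $R$. Let $J_1=N_j\Delta_jN_j^{-1}$ on the circle around $e_j$, and $J_1=0$ on the rest of the contour. Then \eqref{match}, \eqref{Rjump} and \eqref{sizes} give
\[
\|J_R-I\|_\infty=\bigO(T^{-1}),\qquad\|J_R-I\|_2^2+\|J_R-I-J_1/t\|_1=\bigO\big((tT)^{-1}\big).
\]
The contours are Ahlfors regular uniformly in $\eps$, so their Cauchy operators are uniformly bounded on $L^2$ \cite{Dav}. The function $J_1$ is meromorphic in each disk; let $R_1$ be the sum of its principal parts at $e_0,\dots,e_{2g}$. Let $C_j$ be the positively oriented circle $|z-e_j|=2\varrho_j$. In an annulus around $C_j$ of width comparable to $\varrho_j$, the singular integral equation for $R$ gives
\[
R=I+R_1/t+\bigO\big((tT\varrho_j)^{-1}\big),\qquad R_1=\bigO(\varrho_j^{-1}).
\]
Near a point where $C_j$ meets the contour, one first moves the contour by a distance comparable to $\varrho_j$. By Cauchy's estimates,
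\begin{equation}\label{Rfine}
R^{-1}R'=\frac{R_1'}t+\bigO\Big(\frac1{tT\varrho_j^2}\Big)=\bigO\Big(\frac1{t\varrho_j^2}\Big)\qquad\text{on }C_j.
\end{equation}

\section{Integration of the differential identity in the edges}\label{sec:gap}

In this section we prove \eqref{gaps}, with $s$ as in Section \ref{sec:narrow}. Put $\mathcal R=\log\big(F/Z\theta(t\Omega)\big)$.

\begin{proposition}\label{prop:gap}
In settings (I) and (II), $\delta\mathcal R=-\delta V+\bigO(T^{-1})$ for a function $V=\bigO(T^{-1})$.
\end{proposition}

Since $A$ is analytic at a soft edge, \eqref{idtau} gives in all cases
\[
\delta\log F=\sum_{j=0}^{2g}\frac{\delta e_j}{2\pi i}\oint_{C_j}\tfrac12\Tr A^2\,dz .
\]
Let $\Ainf=(\Pinf)'(\Pinf)^{-1}=N(\cA-t\phi'\sigma_3)N^{-1}$. This function is rational, and it is $\bigO(t)$ on $C_j$. On $C_j$ we have $\Tr A^2=\Tr(\Ainf+R^{-1}R')^2$. So \eqref{sizes} and \eqref{Rfine} give
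\begin{equation}\label{split}
\delta\log F=\sum_j\delta e_j\Res_{e_j}\tfrac12\Tr(\Ainf)^2+\frac1t\sum_j\delta e_j\Res_{e_j}\Tr(R_1'\Ainf)+\bigO(T^{-1}).
\end{equation}
We evaluate the two sums in turn.

\subsection{The contribution of the global parametrix}

We need the following variational formulas, of Rauch type:
\begin{equation}\label{rauch}
\delta\cE=-\sum_j\delta e_j\Res_{e_j}\phi'^2,\qquad\delta\Omega_k=2\sum_j\delta e_j\Res_{e_j}\omega_k\phi',\qquad\delta B_{kl}=4\pi i\sum_j\delta e_j\Res_{e_j}\omega_k\omega_l.
\end{equation}
To prove them, let $(\varphi,f)$ be one of the pairs $(\phi',\phi)$, $(\omega_k,\phi)$, $(\omega_k,u_l)$. Let $f_n$ be the constant value of $f_+-f_-$ on $\Gamma_n$. Both $\varphi$ and $\delta f$ change sign across the bands, and $\delta f=-\delta e_jf'+\bigO(1)$ near $e_j$. By Cauchy's theorem, the coefficient of $1/z$ in the expansion of $\varphi\,\delta f$ at infinity is
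\[
-\sum_j\delta e_j\Res_{e_j}\varphi f'-\frac1{2\pi i}\sum_n\delta f_n\int_{\Gamma_n}\varphi\,dx .
\]
This coefficient is $\delta\cE$ for the first pair and zero for the other two, which gives \eqref{rauch}.

Now $\frac12\Tr(\Ainf)^2=t^2\phi'^2-2t\phi'\cA_{11}+\frac12\Tr\cA^2$. We insert \eqref{calA}, and use \eqref{rauch} and the heat equation $\theta_{kl}=4\pi i\,\partial\theta/\partial B_{kl}$, in which the entries of $B$ are treated as independent. The result is
\begin{equation}\label{first}
\sum_j\delta e_j\Res_{e_j}\tfrac12\Tr(\Ainf)^2=\delta\Big(-t^2\cE+\log\frac{\theta(t\Omega)}{\theta(0)}+\frac18\sum_{j<l}(-1)^{j+l}\log(e_j-e_l)\Big).
\end{equation}

\subsection{The contribution of the edges}

The jumps of $\Pinf$ do not depend on the $e_j$. Hence $X=(\delta\Pinf)(\Pinf)^{-1}$ is rational, has poles only at the edges, and is bounded at infinity. Since $R_1'=\bigO(z^{-2})$, the residues of $\Tr(R_1'X)$ at the edges add up to zero.

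Put $w=z-e_j$. Near $e_j$, both $\Pinf$ and $N_j$ have the form
\begin{equation}\label{edgeform}
\hat N(w)\,w^{-\sigma_3/4}M\quad(j\text{ even}),\qquad\hat N(w)\,(-w)^{-\sigma_3/4}M^{-1}\quad(j\text{ odd}),
\end{equation}
with $\hat N$ analytic and invertible. Therefore $X_j=X+\delta e_j\Ainf=(\nabla\Pinf)(\Pinf)^{-1}$ is analytic at $e_j$. As $R_1-J_1$ is also analytic there,
\begin{equation}\label{localize}
\sum_j\delta e_j\Res_{e_j}\Tr(R_1'\Ainf)=\sum_j\Res_{e_j}\Tr(R_1'X_j)=\sum_j\Res_{e_j}\Tr(J_1'X_j).
\end{equation}

Let $\cA_j=N_j^{-1}N_j'$ and $\cB_j=N_j^{-1}\nabla N_j$. Since $\Pinf=N_je^{-t\phi_j\sigma_3}$,
\begin{equation}\label{two}
\Tr(J_1'X_j)=\Tr\Big(\big(\Delta_j'+[\cA_j,\Delta_j]\big)\cB_j\Big)-t\,\nabla\phi_j\Tr\Big(\big(\Delta_j'+[\cA_j,\Delta_j]\big)\sigma_3\Big).
\end{equation}
Across the band, $\Delta_j$, $\cA_j$, $\cB_j$ and $\nabla\phi_j\,\sigma_3$ are all conjugated by $i\sigma_2$. So traces of their products are single-valued.

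The first term in \eqref{two} is of order $t$, because $\cB_j$ contains $t\,\delta\Omega$, and it oscillates. We integrate it by parts and use the compatibility relation $\nabla\cA_j=\cB_j'-[\cB_j,\cA_j]$. Its residue becomes
\begin{equation}\label{exact}
\Res_{e_j}\Tr\big(\Delta_j(-\cB_j'+[\cB_j,\cA_j])\big)=-\Res_{e_j}\Tr(\Delta_j\nabla\cA_j)=-\delta\Res_{e_j}\Tr(\Delta_j\cA_j)+\Res_{e_j}\Tr(\cA_j\nabla\Delta_j).
\end{equation}
By \eqref{sizes}, $\Delta_j$, $\nabla\Delta_j$ and $\cA_j$ are $\bigO(1/\varrho_j)$ on $C_j$. Hence the last two residues are $\bigO(1/\varrho_j)$.

For the second term in \eqref{two}, we use $[\sigma_1,\sigma_3]=-2i\sigma_2$ to write it as
\[
t\,\frac{\nabla\phi_j}{\phi_j}\Big(2\alpha_j\frac{\phi_j'}{\phi_j}-2(-1)^j\alpha_j'\Tr(\cA_j\sigma_2)\Big).
\]
We have $\nabla\phi_j/\phi_j=\delta\log\kappa_j+\bigO(w)$ and $\phi_j'/\phi_j=\nu_j/w+\bigO(1)$. From \eqref{edgeform} and $M^{\mp1}\sigma_3M^{\pm1}=\mp\sigma_2$ we get $\Tr(\cA_j\sigma_2)=(-1)^j/(2w)+\bigO(1)$. By \eqref{alphas}, the residue of the second term is therefore
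\begin{equation}\label{chi}
t\,(2\alpha_j\nu_j-\alpha_j')\,\delta\log\kappa_j=-t\,\chi_j\,\delta\log\kappa_j .
\end{equation}
Combining \eqref{split}, \eqref{first} and \eqref{localize}--\eqref{chi} with the definition \eqref{defZ} proves Proposition \ref{prop:gap}, with $V=t^{-1}\sum_j\Res_{e_j}\Tr(\Delta_j\cA_j)$.

\subsection{Proof of \eqref{gaps}}

Under a dilation of the edges, $\cE$ has degree $3$, $\Omega$ has degree $\frac32$, and $B$ has degree $0$. The products in \eqref{defZ} have total degree $-\frac{3g+\mathsf h}8$. Hence $\mathcal R=\mathcal R(r,\vec\tau)$ depends only on $r\vec\tau$.

Integrating Proposition \ref{prop:gap} in setting (I) along a dilation gives $\mathcal R(r',\vec\tau)-\mathcal R(r,\vec\tau)=\bigO(1/t)$ for $r\le r'\le2r$. Summing over dyadic scales, we get
\[
\mathcal R(r,\vec\tau)=\mathcal R_\infty+\bigO(1/t),
\]
uniformly on compact sets. The regular set is connected, so setting (I) also shows that $\mathcal R_\infty$ does not depend on $\vec\tau$. It remains to prove that $\mathcal R_\infty=0$. For $g=0$ this is trivial if $\mathsf h=0$, and it is \eqref{TW} if $\mathsf h=1$, because then $\cE=|e_0|^3/12$ and $\kappa_0=|e_0|/2$.

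Let $g\geq1$, and take narrow gaps. Fix a large number $\ell$. Integrating Proposition \ref{prop:gap} in setting (II) from $\eps=\ell/t$ to $\eps_0$ gives
\begin{equation}\label{bridge}
\mathcal R|_{\eps=\eps_0}-\mathcal R|_{\eps=\ell/t}=\bigO(1/\ell),
\end{equation}
uniformly in large $t$. We now compute the limit of $\mathcal R|_{\eps=\ell/t}$ as $t\to\infty$. Let $F_0$, $Z_0$ and $L_0$ refer to the problem without the bounded gaps, so that $F_0/Z_0\to1$.

For that problem, the first column of $C_\infty\Psi$ near $c_k$ is $RN_+(e^{-t\phi_+},e^{t\phi_+})^T$, and $RN_+$ is bounded together with its derivative. By \eqref{L},
\[
L_0(x,x')=\frac{\sin\big(\pi t\int_{x'}^x\rho_0\big)}{\pi(x-x')}+\bigO(1)
\]
if $x$ and $x'$ are near the same $c_k$. If they are near different $c_k$, then $L_0=\bigO(1)$. We rescale each gap by $t$ and use \eqref{ratio} and Hadamard's inequality. With $\ell_k=\lambda_k\ell$, this gives
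\[
F/F_0\to\prod_{k=1}^g\det(1-K^{\sin})_{(-\ell_k,\ell_k)}.
\]

On the other hand, \eqref{phinarrow} shows that the residue of $\phi'^2$ at $c_k\pm\eps$ is $\mp\frac12\lambda_k^2\eps(1+\bigO(\eps))$. By \eqref{rauch}, it follows that $t^2(\cE-\cE|_{\eps=0})\to\frac12\sum_k\ell_k^2$. Also $\kappa_{2k-1},\kappa_{2k}\sim\lambda_k\sqrt{\eps/2}$, and the first product in \eqref{defZ} is asymptotic to $(2\eps)^{-g/8}$. Together with Lemma \ref{lem:narrow}(c), this yields
\[
Z\,\theta(t\Omega)/Z_0\to\prod_{k=1}^gC_{\sin}\,\ell_k^{-1/4}e^{-\ell_k^2/2}.
\]
By \eqref{sine}, the limit of $\mathcal R|_{\eps=\ell/t}$ tends to $0$ as $\ell\to\infty$. So \eqref{bridge} gives $\mathcal R_\infty=0$, and \eqref{gaps} is proved.

\section{Integration of the differential identity in $\vec\beta$}\label{sec:beta}

\subsection{Asymptotics for the differential identity}

We work under the assumptions of Section \ref{sec:small}, and assume that $F\ne0$. By condition (c) for $\Psi$, we have $W+t\phi'=\bigO(z^{-3/2})$ as $z\to\infty$ with $\Re z\ge a$. Hence \eqref{idbeta} and \eqref{phijump} give
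\begin{equation}\label{vertical}
\partial_{\beta_a}\log F=-2\pi it\mu_a+\int_{a-i\infty}^{a+i\infty}(W+t\phi')\,dz .
\end{equation}
The path meets $\R$ only at $a$. We let it avoid the lenses and all disks except the one around $a$, if there is one. In that disk it follows the curve $\xi\in i\R$.

Outside the disks,
\begin{equation}\label{Wout}
W+t\phi'=\cA_{11}-D'/D+(N^{-1}R^{-1}R'N)_{11}.
\end{equation}
By \eqref{Rest}, the integral of the last term along the whole path is $\bigO(\eta)$. By \eqref{Sigmak} and \eqref{calA},
\[
\int_{a-i\infty}^{a+i\infty}\cA_{11}\,dz=-2\pi i\sum_k\frac{\theta_k(v)}{\theta(v)}\Sigma(a_k,a)=\partial_{\beta_a}\log\theta(v).
\]
If $a=a_k$, the integral of $-D'/D$ equals $\log D_+(a)-\log D_-(a)=-4\pi^2\sum_b\Sigma(a,b)\beta_b$, and the computation is complete.

Let $a\in\cJ$. We remove the part $|\xi|<\lambda$ of the path and let $\lambda\to0$. By \eqref{SigmaJ}, the integral of $-D'/D$ over the rest is
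\begin{equation}\label{Dint}
-4\pi^2\sum_b\Sigma(a,b)\beta_b+2\beta_a\log\frac{\lambda}{\pi t\rho(a)}+o(1).
\end{equation}
For $\Phi=\Phi_{\beta_a}$ put $\mathsf w=(\Phi^{-1}\partial_\xi\Phi)_{11}$ and $\Pi=\Phi\sigma_3\Phi^{-1}$. Define $\mathsf w^o$ and $\Pi^o$ in the same way from $\Phi^o$. By \eqref{local}, inside the disk the right side of \eqref{Wout} must be supplemented by
\begin{equation}\label{extra}
\xi'(z)(\mathsf w-\mathsf w^o)+\tfrac12\Tr\big(Q\,(\Pi-\Pi^o)\big),\qquad Q=(R\hat E)^{-1}(R\hat E)'.
\end{equation}
For $\pm\Im\xi>0$ we have $\mathsf w^o=\mp(i+\beta_a/\xi)$ and $\Pi^o=\pm\sigma_3$. On the imaginary axis, $\mathsf w$ and $\Pi$ have at most logarithmic singularities at $0$. By \eqref{HGas}, as $\xi\to\pm i\infty$,
\[
\mathsf w-\mathsf w^o=\bigO(\xi^{-2}),\qquad\Pi-\Pi^o=\pm[U_1,\sigma_3]/\xi+\bigO(\xi^{-2}).
\]
Therefore the limit
\[
\psi(\beta_a)=\lim_{\lambda\to0}\Big(\int_{i\R\cap\{|\xi|>\lambda\}}(\mathsf w-\mathsf w^o)\,d\xi+2\beta_a\log\lambda\Big)
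\]
exists. It depends on $\beta_a$ alone, and it is analytic for $|\Re\beta_a|<1$. The first term of \eqref{extra} contributes $\psi(\beta_a)-2\beta_a\log\lambda+o(1)+\bigO(1/t)$, which cancels the divergence in \eqref{Dint}.

The function $Q$ is analytic in the disk, and it is $\bigO(t^{2|\Re\beta_a|})$ by \eqref{Ehat}. So the second term of \eqref{extra} contributes
\begin{equation}\label{fpm}
\frac{\log t}{\pi t\rho(a)}\Tr\big(Q(a)[U_1,\sigma_3]\big)+\bigO(\eta)=\log t\sum_\pm f_a^\pm\,t^{\pm2\beta_a-1}+\bigO(\eta).
\end{equation}
Here we used that $[U_1,\sigma_3]$ is off-diagonal. Each $f_a^\pm$ is the product of an off-diagonal entry of $(RN)^{-1}(RN)'$ at $a$, the phase $e^{\mp2t\phi_+(a)}$, and an analytic function of $\vec\beta$ that does not depend on $t$.

Let $\tilde E$ be defined as $E$ in \eqref{defE}, but with $2^{-\beta^2}G(1+\beta)G(1-\beta)$ replaced by $\exp\int_0^\beta\psi$ for each $\beta=\beta_a$, $a\in\cJ$. Since $\Sigma$ is symmetric, we have shown that
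\begin{equation}\label{dbeta}
\partial_{\beta_a}\log\frac{F}{Z\tilde E\,\theta(v)}=\begin{cases}\log t\sum_\pm f_a^\pm\,t^{\pm2\beta_a-1}+\bigO(\eta),&a\in\cJ,\\ \bigO(\eta),&a\notin\cJ.\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

We prove a slightly stronger statement, which is also needed for Theorem \ref{thm2}.

\begin{proposition}\label{prop:beta}
Let $\vec\tau$ range over a compact set of regular vectors and $\vec\beta$ over a compact subset of $\C^{\cP}$. There is $\eta_0>0$ such that $F=ZE(\theta(v)+\bigO(\eta))$ uniformly whenever $\eta=t^{2\mathfrak b-1}\le\eta_0$.
\end{proposition}

\begin{proof}
We first prove this with $\tilde E$ in place of $E$. At $\vec\beta=0$ it is \eqref{gaps}. We integrate \eqref{dbeta} along paths that start there and on which $|\theta(v)|$ is bounded below. The determinant cannot vanish on such a path, because \eqref{dbeta} bounds its logarithmic derivative up to the first zero.

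Since $B$ is invertible, there is a vector $\vec\beta^*$ that agrees with $\vec\beta$ on $\cJ$ and satisfies $v(\vec\beta^*)=t\Omega$. It does not depend on $t$. On the segment $\lambda\vec\beta^*$, $0\le\lambda\le1$, the vector $v$ is real and constant, and so $N$ is constant.

On this segment, write $f_a^\pm=f_{a,0}^\pm+\bigO(t^{2\lambda\mathfrak b-1})$, where $f_{a,0}^\pm$ is obtained by replacing $R$ with $I$. The functions $f^\pm_{a,0}$ and their $\lambda$-derivatives are bounded. One integration by parts gives
\[
\int_0^1\beta_a\log t\;f_{a,0}^\pm\,t^{\pm2\lambda\beta_a-1}\,d\lambda=\pm\frac1{2t}\int_0^1f_{a,0}^\pm\,d\big(t^{\pm2\lambda\beta_a}\big)=\bigO(\eta).
\]
The remaining part is bounded by a multiple of $\int_0^1t^{4\lambda\mathfrak b-2}\log t\,d\lambda$. This integral is at most $\eta^2$ if $\mathfrak b\ge\frac14$, and at most $\eta\,t^{-1/2}\log t$ otherwise. So the claim holds at $\vec\beta^*$.

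Next consider the complex line $\vec\beta^*+\lambda(\vec\beta-\vec\beta^*)$, on which the components indexed by $\cJ$ are constant. The functions $\lambda\mapsto\theta(v)$ that arise belong to a compact family of entire functions, none of which vanishes at $\lambda=0$. By compactness, there is $c_0>0$ with the following property. For each function in the family, $|\theta(v)|\ge c_0$ on some circle centered at $0$ with radius in $[2,3]$, and on some segment from $0$ to that circle.

Integrating the second line of \eqref{dbeta}, we find $F/(Z\tilde E)-\theta(v)=\bigO(\eta)$ on the circle. The left side is entire in $\lambda$, so the same bound holds at $\lambda=1$ by the maximum principle.

It remains to identify $\psi$. Take $m=1$, $\tau_1=a<0$ and $s_1=e^{-2\pi i\beta}\in(0,1)$. Then $Z=\theta=1$, and \eqref{genus0} gives
\[
\tilde E=e^{-\frac{4i\beta}3t|a|^{3/2}}\big(4t|a|^{3/2}\big)^{-\beta^2}\exp\int_0^\beta\psi .
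\]
Comparison with \eqref{BB} shows that $\exp\int_0^\beta\psi=2^{-\beta^2}G(1+\beta)G(1-\beta)$ for these $\beta$. By analyticity this holds for $|\Re\beta|<1$. Hence $\tilde E=E$.
\end{proof}

Theorem \ref{thm1} follows. For its last statement, note that $v$ is real when $\vec\beta$ is imaginary.

\subsection{Proof of Theorem \ref{thm2}}

The proof uses Proposition \ref{prop:beta} on both sides of the lines $|\Re\beta_a|=\frac12$, together with the fact that $F$ has period $1$ in each $\beta_a$.

Take any sequence of parameters in the given compact sets with $r\to\infty$. It suffices to prove \eqref{main2} along a subsequence. We may assume that $\varsigma_a\Re\beta_a\ge0$ for fixed signs $\varsigma_a$, $a\in\cJ$. We may also assume that $\vec\tau$, $\vec\beta$, the phases $e^{2\pi it\mu_a}$ and the numbers $t^{2\varsigma_a\beta_a-1}$ all converge. Let $\cK$ be the set of $a\in\cJ$ for which the last limit is not zero. If $\cK$ is empty, the claim follows from Proposition \ref{prop:beta}, so suppose it is not.

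For $w\in\C^{\cK}$ and $p\in\C^g$, perturb $\vec\beta$ by adding $\varsigma_aw_a/(2\log t)$ to $\beta_a$ for $a\in\cK$, and $p_k$ to $\beta_{a_k}$. Let $f_t(w,p)$ be the value of $F/(ZE)$ at the perturbed point. We keep $p$ in a bounded set.

For $\mathcal S\subset\cK$, let $w_{\mathcal S}=\sum_{a\in\mathcal S}w_a$. Let $\vec n_{\mathcal S}$ have the entries $-\varsigma_a$ on $\mathcal S$ and $0$ elsewhere. By \eqref{defE}, at the perturbed point,
\[
\frac{E(\vec\beta+\vec n_{\mathcal S})\,\theta(v(\vec\beta+\vec n_{\mathcal S}))}{E(\vec\beta)}\to c_{\mathcal S}(p)\,e^{w_{\mathcal S}}
\]
locally uniformly, for some entire functions $c_{\mathcal S}$. The function $c_\emptyset$ is a translate of $\theta(-Bp)$, so it is not identically zero. The corresponding ratios for all other $\vec n$ in \eqref{main2} tend to zero. We must therefore show that $f_t\to\sum_{\mathcal S}c_{\mathcal S}e^{w_{\mathcal S}}$ along a subsequence.

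\emph{Step 1: compactness.} Let $m_0$ be a large number. Let $O_{\mathcal S}$ be the set of $w$ with $\Re w_a\ge m_0$ for $a\in\mathcal S$ and $\Re w_a\le-m_0$ for $a\in\cK\setminus\mathcal S$. Proposition \ref{prop:beta}, applied at the perturbed point shifted by $\vec n_{\mathcal S}$, gives
\begin{equation}\label{orthant}
\limsup_{t\to\infty}\big|f_t(w,p)e^{-w_{\mathcal S}}-c_{\mathcal S}(p)\big|\le C\max_{a\in\cK}e^{-|\Re w_a|},\qquad w\in O_{\mathcal S},
\end{equation}
with $C$ independent of $w$.

Fix $m_1\ge m_0$ and consider the product of the rectangles $|\Re w_a|\le m_1$, $|\Im w_a|\le\log t$. The same proposition shows that $f_t=\bigO(1)$ at the points where $|\Re w_a|=m_1$ for all $a$. By \eqref{defF}, $|F|$ is at most the value of $F$ with weights $|s_j|$. So Theorem \ref{thm1} gives $f_t=\bigO(t^{C})$ on the whole product. Hence $f_t\exp(\sum_aw_a^2)$ is bounded on the distinguished boundary, and therefore inside. By Montel's theorem, a subsequence of $f_t$ converges to an entire function $f(w,p)$.

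\emph{Step 2: periodicity.} Fix $p$ with $c_\emptyset(p)\neq0$, and let all $\Re w_a$ be sufficiently negative. Then \eqref{dbeta} applies and gives
\[
\partial_{w_a}\log f_t=\frac{\varsigma_a}2\sum_\pm f_a^\pm\,t^{\pm2\beta_a-1}+o(1),
\]
with the right side evaluated at the perturbed point. Adding $2\pi i$ to some $w_b$ changes $\vec\beta$ by $o(1)$ and leaves all powers $t^{\pm2\beta_a}$ unchanged. By \eqref{Ehat} and \eqref{matchHG}, the jumps of $R$ then change by $o(1)$. So do $R$ and the coefficients $f_a^\pm$.

Thus $\partial_{w_a}\log f$ has period $2\pi i$ in each $w_b$, and shifting $w_b$ by $2\pi i$ multiplies $f$ by a constant. This constant is $1$, because $f\to c_\emptyset(p)\ne0$ as $\max_a\Re w_a\to-\infty$, by \eqref{orthant}. By analytic continuation, $f$ is periodic for all $w$ and $p$.

\emph{Step 3: identification.} By periodicity, $f=\sum_{n\in\Z^{\cK}}\hat f_n(p)\,e^{n\cdot w}$. We compute $\hat f_n$ by integrating over a torus in $O_{\mathcal S}$ and apply \eqref{orthant}. If some $n_a<0$, we take $a\notin\mathcal S$ and let $\Re w_a\to-\infty$, which gives $\hat f_n=0$. If some $n_a>1$, we take $a\in\mathcal S$ and let $\Re w_a\to+\infty$, with the same result. If $n$ is the indicator of $\mathcal S$, we let all $|\Re w_a|\to\infty$ within $O_{\mathcal S}$ and obtain $\hat f_n=c_{\mathcal S}$.

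Hence $f=\sum_{\mathcal S}c_{\mathcal S}e^{w_{\mathcal S}}$. Setting $w=0$ and $p=0$ proves Theorem \ref{thm2}.

\appendix
\section{Model RH problems}\label{app}

All contours are oriented from left to right. Explicit formulas for the three solutions are collected in \cite[Appendix A]{CC}.

\subsection{Airy and Bessel model RH problems}
The functions $\Phi_{\Ai}$ \cite{DKMVZ} and $\Phi_{\rm Be}$ \cite{KMVV} have determinant $1$. Both have the jump $i\sigma_2$ on $\R_-$ and the jump $I+\sigma_-$ on the rays $\arg\xi=\pm\frac{2\pi}3$. On $\R_+$, the jump of $\Phi_{\Ai}$ is $I+\sigma_+$, and $\Phi_{\rm Be}$ has none. At the origin, $\Phi_{\Ai}$ is bounded and $\Phi_{\rm Be}=\bigO(\log\xi)$. As $\xi\to\infty$,
\begin{align}
\Phi_{\Ai}(\xi)&=\xi^{-\sigma_3/4}M\Big(I+\frac{\sigma_3+6i\sigma_1}{48\,\xi^{3/2}}+\bigO(\xi^{-3})\Big)e^{-\frac23\xi^{3/2}\sigma_3},\label{Aias}\\
\Phi_{\rm Be}(\xi)&=(2\pi\xi^{1/2})^{-\sigma_3/2}M\Big(I-\frac{\sigma_3+2i\sigma_1}{16\,\xi^{1/2}}+\bigO(\xi^{-1})\Big)e^{2\xi^{1/2}\sigma_3}.\label{Beas}
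\end{align}
The leading term $\Phi^o$ is obtained by replacing the large bracket with $I$. For $|\arg\xi|<\frac{2\pi}3$, the first column of $\Phi_{\Ai}$ is $\sqrt{2\pi}\,(\Ai,-i\Ai')^T$.

\subsection{Confluent hypergeometric model RH problem}
For $|\Re\beta|<1$, let $\Phi_\beta(\xi)=2^{\beta\sigma_3}\Phi_{\rm HG}(2i\xi;\beta)$, where $\Phi_{\rm HG}$ is the function of \cite[Appendix A.3]{CC}. Its construction for complex $\beta$ is in \cite{IK,DIK2}. The function $\Phi_\beta$ is analytic in $\beta$, has determinant $1$, and is $\bigO(\log\xi)$ at the origin. With $s_\beta=e^{\mp\pi i\beta}$ for $\pm\Re\xi>0$, its jumps are
\[
\begin{pmatrix}0&s_\beta\\-s_\beta^{-1}&0\end{pmatrix}\ \text{ on }\R,\qquad I+s_\beta^{-1}\sigma_-\ \text{ on the rays }\arg\xi=\pm\tfrac\pi4,\ \pm\tfrac{3\pi}4 .
\]
As $\xi\to\infty$, locally uniformly in $\beta$,
\begin{equation}\label{HGas}
\Phi_\beta(\xi)=\Big(I+\frac{U_1(\beta)}\xi+\bigO(\xi^{-2})\Big)\Phi^o(\xi),\qquad\Phi^o(\xi)=\begin{cases}(-i\xi)^{-\beta\sigma_3}e^{-i\xi\sigma_3},&\Im\xi>0,\\(i\sigma_2)^{-1}(i\xi)^{\beta\sigma_3}e^{i\xi\sigma_3},&\Im\xi<0,\end{cases}
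\end{equation}
with principal branches. The matrix $U_1$ is analytic in $\beta$, and we do not need its value.

\begin{thebibliography}{99}
\bibitem{BBD} J. Baik, R. Buckingham and J. DiFranco, Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function, \emph{Comm. Math. Phys.} 280 (2008).
\bibitem{Ber} M. Bertola, The dependence on the monodromy data of the isomonodromic tau function, \emph{Comm. Math. Phys.} 294 (2010).
\bibitem{BCL1} E. Blackstone, C. Charlier and J. Lenells, Oscillatory asymptotics for the Airy kernel determinant on two intervals, arXiv:1912.04707.
\bibitem{BCL2} E. Blackstone, C. Charlier and J. Lenells, Gap probabilities in the bulk of the Airy process, arXiv:2012.01299.
\bibitem{BCL3} E. Blackstone, C. Charlier and J. Lenells, The Bessel kernel determinant on large intervals and Birkhoff's ergodic theorem, arXiv:2101.09216.
\bibitem{BCI} A. Bogatskiy, T. Claeys and A. Its, Hankel determinant and orthogonal polynomials for a Gaussian weight with a discontinuity at the edge, \emph{Comm. Math. Phys.} 347 (2016).
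\bibitem{BG} G. Borot and A. Guionnet, Asymptotic expansion of matrix models in the multi-cut regime, \emph{Forum Math. Sigma} 12 (2024).
\bibitem{BB} T. Bothner and R. Buckingham, Large deformations of the Tracy--Widom distribution I: non-oscillatory asymptotics, \emph{Comm. Math. Phys.} 359 (2018).
\bibitem{CC} C. Charlier and T. Claeys, Large gap asymptotics for Airy kernel determinants with discontinuities, arXiv:1812.01964.
\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb and M. D. Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher--Hartwig singularities, arXiv:2111.08395.
\bibitem{CD} T. Claeys and A. Doeraene, The generating function for the Airy point process and a system of coupled Painlev\'e II equations, arXiv:1708.03481.
\bibitem{Dav} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984).
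\bibitem{DIK1} P. Deift, A. Its and I. Krasovsky, Asymptotics of the Airy-kernel determinant, \emph{Comm. Math. Phys.} 278 (2008).
\bibitem{DIK2} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, \emph{Ann. of Math.} 174 (2011).
\bibitem{DIKZ} P. Deift, A. Its, I. Krasovsky and X. Zhou, The Widom--Dyson constant for the gap probability in random matrix theory, \emph{J. Comput. Appl. Math.} 202 (2007).
\bibitem{DIZ} P. Deift, A. Its and X. Zhou, A Riemann--Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, \emph{Ann. of Math.} 146 (1997).
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides and X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, and Strong asymptotics of orthogonal polynomials with respect to exponential weights, both in \emph{Comm. Pure Appl. Math.} 52 (1999).
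\bibitem{DZ} P. Deift and X. Zhou, Asymptotics for the Painlev\'e II equation, \emph{Comm. Pure Appl. Math.} 48 (1995).
\bibitem{Ehr} T. Ehrhardt, Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel, \emph{Comm. Math. Phys.} 262 (2006).
\bibitem{FK} B. Fahs and I. Krasovsky, Sine-kernel determinant on two large intervals, \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{IIKS} A. Its, A. Izergin, V. Korepin and N. Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} 4 (1990).
\bibitem{IK} A. Its and I. Krasovsky, Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump, \emph{Contemp. Math.} 458 (2008).
\bibitem{ILP} A. Its, O. Lisovyy and A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, \emph{Duke Math. J.} 167 (2018).
\bibitem{KK} A. Kitaev and D. Korotkin, On solutions of the Schlesinger equations in terms of $\Theta$-functions, \emph{Int. Math. Res. Not.} (1998).
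\bibitem{Kra} I. Krasovsky, Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle, \emph{Int. Math. Res. Not.} (2004).
\bibitem{KM} I. Krasovsky and T.-H. Maroudas, Airy-kernel determinant on two large intervals, \emph{Adv. Math.} 440 (2024), 109505.
\bibitem{KMVV} A. Kuijlaars, K. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, \emph{Adv. Math.} 188 (2004).
\bibitem{TW} C. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).
\bibitem{XZZ} T. Xu, L. Zhang and Z. Zhao, Confluent hypergeometric kernel determinant on multiple large intervals, arXiv:2508.10463.
\end{thebibliography}

\end{document}
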